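\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def \R {\mathbb{R}}
\def \LL {\mathcal{L}}
\def \DD {\mathcal{D}}
\def \XX {\mathbb{X}}
\def \Sp {\mathbb{S}^{n-1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study the first Dirichlet eigenvalue of mixed operators such as
$-\Delta-\alpha(-\Delta)^s$ with $\alpha>0$. These operators have no maximum principle, and Schwarz symmetrization may increase their energy. In dimension $n\ge8$ we prove that balls are the only minimizers at fixed volume, as long as the operator is nonnegative on the ball. In particular, balls maximize the constant of the embedding of $H^1_0(\Omega)$ into $\dot H^s(\R^n)$. In every dimension $n\ge2$, balls are the only minimizers in an explicit range of volumes, and they are not minimizers when the volume is large.
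\end{abstract}

\title[Faber-Krahn with the wrong sign]{A Faber-Krahn inequality for mixed local and nonlocal operators with the wrong sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Lord Rayleigh predicted that no membrane has a lower fundamental tone than the circular one of the same area, and Faber and Krahn confirmed this in the 1920s, see~\cite{HENROT}. Their proof rests on the fact that Schwarz symmetrization does not increase the Dirichlet integral. The Gagliardo seminorms share this property, so the result extends to the fractional Laplacian. Both inequalities are now known in sharp quantitative form, by the works of Brasco, De Philippis and Velichkov~\cite{BDV} and of Goldman, Novaga and Ruffini~\cite{GNR}.

Biagi, Dipierro, Valdinoci and Vecchi~\cite{BDVV} proved the Faber-Krahn inequality, together with a stability estimate, for the mixed operator $-\Delta+(-\Delta)^s$. Related results for other superpositions are in~\cite{BM,AGKR}. The inequality in~\cite{BDVV} is obtained by adding the local and the nonlocal rearrangement inequalities. This requires the two terms to have the same sign.
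\medskip

Here we treat the case in which the local and the nonlocal terms compete. Let $n\ge2$, let $(-\Delta)^s$ be the Fourier multiplier with symbol $|\xi|^{2s}$, and let
$$\LL:=-\Delta-\int(-\Delta)^s\,d\mu(s),$$
where $\mu\ne0$ is a finite nonnegative measure with compact support in $(0,1)$. The model case is
\begin{equation}\label{model}
\LL=-\Delta-\alpha(-\Delta)^s,\qquad \alpha>0,\quad s\in(0,1).
\end{equation}
Operators with this ``wrong sign'' are studied in~\cite{MMV,DPSV1,DPSV2,BDVV2}. In population dynamics, the negative term describes a tendency to concentrate which opposes diffusion.

The usual tools are not available for $\LL$. The maximum principle fails for every $\alpha>0$, see~\cite{DPSV2}. Replacing a sign-changing function by its modulus increases the energy, and so may Schwarz symmetrization, however small $\alpha$ is (Remark~\ref{rem.schwarz}).
\medskip

For a nonempty open set $\Omega\subset\R^n$ of finite measure, let $\lambda_\LL(\Omega)$ be the first Dirichlet eigenvalue of $\LL$ (Definition~\ref{def.eig}). Our main result needs no smallness of $\mu$ beyond the nonnegativity of $\LL$ on the ball.

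\begin{theorem}[Faber-Krahn inequality for $\lambda_\LL(\Omega)$]\label{thm.main}
Let $n\ge8$ and let $B\subset\R^n$ be a ball with $\lambda_\LL(B)\ge0$. Then every open set $\Omega$ with $|\Omega|=|B|$ satisfies
\begin{equation}\label{FK}
\lambda_\LL(\Omega)\ge\lambda_\LL(B).
\end{equation}
Equality forces $\Omega$ to be a ball, up to a set of measure zero.
\end{theorem}

In the model case the hypothesis reads $\alpha\,\mathcal C_s(B)\le1$, where
$$\mathcal C_s(\Omega):=\sup\Big\{\|(-\Delta)^{s/2}u\|_{L^2(\R^n)}^2:\ u\in H^1_0(\Omega),\ \|\nabla u\|_{L^2}=1\Big\}.$$
This constant is the coercivity threshold in~\cite{MMV,BDVV2}, up to normalization. The endpoint case of Theorem~\ref{thm.main} gives its largest value at fixed volume.

\begin{corollary}[Sharp embedding]\label{cor.emb}
Let $n\ge8$, $s\in(0,1)$, and let $B$ be a ball with $|B|=|\Omega|$. Then $\mathcal C_s(\Omega)\le\mathcal C_s(B)$. Equality forces $\Omega$ to be a ball, up to a set of measure zero.
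\end{corollary}

In lower dimensions we need a further condition. Let $\mathcal R_s(B)$ be the norm of the Riesz potential $(-\Delta)^{s-1}$ as an operator on $L^2(B)$. If $B$ has radius $R$, the Schur test gives
\begin{equation}\label{schur}
\mathcal R_s(B)\le\frac{\Gamma(\frac n2-1+s)}{\Gamma(\frac n2)\,\Gamma(2-s)}\Big(\frac R2\Big)^{2-2s}.
\end{equation}
We also set
$$\gamma_n(s):=\frac32\quad\text{if }n=2,3,\qquad\qquad
\gamma_n(s):=\frac{s(n-1-2s)}{n-3}\quad\text{if }n\ge4.$$

\begin{theorem}[Faber-Krahn inequality in every dimension]\label{thm.all}
The conclusions of Theorem~\ref{thm.main} hold for every $n\ge2$, provided that $\lambda_\LL(B)\ge0$ and
\begin{equation}\label{range}
\int\gamma_n(s)\,\mathcal R_s(B)\,d\mu(s)<1 .
\end{equation}
\end{theorem}

Since $\mathcal C_s(B)\le\mathcal R_s(B)$ and $\gamma_n\le3/2$, both hypotheses hold when $\int\mathcal R_s(B)\,d\mu<2/3$. By~\eqref{schur}, this is true for all volumes below an explicit threshold. Some restriction on the volume is necessary, in contrast with~\cite{BDVV}.

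\begin{theorem}[Failure for large volumes]\label{thm.fail}
Let $n\ge2$. For every sufficiently large ball $B$ there is a rectangular box $\Omega$ with $|\Omega|=|B|$ and $\lambda_\LL(\Omega)<\lambda_\LL(B)$.
\end{theorem}

We expect Theorem~\ref{thm.main} to be true also for $2\le n\le7$, but we do not prove it. For the operator~\eqref{model} and $4\le n\le7$, Theorem~\ref{thm.all} covers more than half of the interval $0<\alpha\le1/\mathcal C_s(B)$ for every $s$, and all of it for small $s$ (Remark~\ref{rem.range}).
\medskip

We are not aware of an earlier proof of~\eqref{FK} for~\eqref{model}, even for small $\alpha$. The closest result is that of Chen, Chen and Hua~\cite{CCH} on the fractional-logarithmic Laplacian at small volume. Its kernel changes sign but decreases near the origin, so that the Riesz rearrangement inequality can still be used. Corollary~\ref{cor.emb} is a spectral counterpart of the comparison between perimeters of different orders~\cite{DNRV,ACMM}. In that setting it was shown very recently that balls maximize the fractional perimeter at fixed perimeter~\cite{PER1,PER2}. Moreover, $1/\mathcal C_s(\Omega)$ is the first eigenvalue of $-\Delta u=\Lambda(-\Delta)^su$. The corollary is thus a nonlocal analogue of the P\'olya-Szeg\H o buckling problem, for which see~\cite{DSZ,BUCK}. None of these results is used below.
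\medskip

The proof has two parts. We first minimize the Rayleigh quotient among all functions whose support has measure at most $|B|$, and we show that minimizers are radial. For $n\ge4$ we deform a minimizer by the conformal flows of the spheres around a suitable center, and we add up the second variations. Summing over conformal fields is the device of Lawson and Simons~\cite{LS} and Xin~\cite{XIN}, and the choice of a center that makes the variations admissible is in the spirit of Hersch and of Frank and Lieb~\cite{FL}. For $n=2,3$ we cut the support into four quadrants of equal volume, open each quadrant into a half-space, and reflect. This modifies the reflection method of Lopes and Mari\c s~\cite{LOPES,LM}. Reflection alone moves the nonlocal term in the unfavorable direction, and the opening gains enough local energy to pay for this. Neither argument needs the sign of the minimizer or any regularity of its support.

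A radial function may still live on infinitely many annuli. The second part excludes this by a rearrangement which closes the outer gaps and fills the inner ones. It works in every dimension $n\ge2$ as soon as $\lambda_\LL(B)\ge0$.
\medskip

Section~\ref{sec.pre} fixes the notation and collects the estimates on fractional seminorms. Section~\ref{sec.sym} proves the existence and the symmetry of minimizers. Section~\ref{sec.proofs} contains the radial rearrangement and the proofs of Theorems~\ref{thm.main} and~\ref{thm.all} and of Corollary~\ref{cor.emb}. Theorem~\ref{thm.fail} is proved in Appendix~\ref{app.fail}, and an auxiliary formula in Appendix~\ref{app.cyl}.

\section{Notation and preliminary results}\label{sec.pre}

We write $\|\cdot\|$ for the norm of $L^2(\R^n)$ and $B_r$ for the ball of radius $r$ centered at the origin. Functions in $H^1_0(\Omega)$ are extended by zero, and radial functions are identified with their profiles. Throughout,
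$$s\in(0,1),\qquad\sigma:=1-s,\qquad [u]_a^2:=\int_{\R^n}|\xi|^{2a}|\widehat u(\xi)|^2\,d\xi ,$$
where the Fourier transform is unitary. Thus $[u]_0=\|u\|$ and $[u]_1=\|\nabla u\|$, and H\"older's inequality gives
\begin{equation}\label{holder}
[u]_s\le\|\nabla u\|^s\,\|u\|^{\sigma}.
\end{equation}
The bilinear form of $[\cdot]_a^2$ is denoted by $\langle\cdot,\cdot\rangle_a$. We recall that
\begin{equation}\label{gagliardo}
[u]_s^2=\frac{c_{n,s}}2\iint\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy,
\qquad c_{n,s}:=\frac{s\,4^s\,\Gamma(\frac n2+s)}{\pi^{n/2}\,\Gamma(\sigma)} .
\end{equation}

\begin{definition}\label{def.eig}
For $u\in H^1(\R^n)$ we set
$$\DD(u):=\|\nabla u\|^2-\int[u]_s^2\,d\mu(s).$$
The \emph{first Dirichlet eigenvalue} of $\LL$ in $\Omega$ is
$$\lambda_\LL(\Omega):=\inf\big\{\DD(u):\ u\in H^1_0(\Omega),\ \|u\|=1\big\}.$$
\end{definition}

By~\eqref{holder},
\begin{equation}\label{garding}
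\DD(u)\ge\tfrac12\|\nabla u\|^2-C\|u\|^2 .
\end{equation}
As $|\Omega|<\infty$, the space $H^1_0(\Omega)$ embeds compactly in $L^2$, and hence in $H^s(\R^n)$. Therefore $\lambda_\LL(\Omega)$ and $\mathcal C_s(\Omega)$ are attained.

\begin{remark}\label{rem.schwarz}
Let $u_1,u_2\in C_c^\infty(\R^n)$ be nonzero, radial and nonincreasing, with $u_1$ constant near the support of $u_2$. For small $x_0\ne0$, the Schwarz symmetrization of $u:=u_1+u_2(\cdot-x_0)$ is $u^*=u_1+u_2$. Then $\|\nabla u^*\|=\|\nabla u\|$, while $[u^*]_s<[u]_s$ by~\cite[Theorem A.1]{FS}. Hence $\DD(u^*)>\DD(u)$.
\end{remark}

We shall use the diagonalization of $[\cdot]_a$ by spherical harmonics and the Mellin transform, see~\cite{YAF}. For $a\in(-1,1]$ and $\operatorname{Re}\zeta\ge0$ let
$$\Theta_a(\zeta):=4^a\left|\frac{\Gamma\big(\frac{\zeta+1+a}2\big)}{\Gamma\big(\frac{\zeta+1-a}2\big)}\right|^2,$$
so that $\Theta_0=1$ and $\Theta_1(\zeta)=|\zeta|^2$. Write $x=r\theta$ with $\theta\in\Sp$. If $f\in C_c^\infty(0,\infty)$ and $H$ is a spherical harmonic of degree $\ell$, then
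\begin{equation}\label{mellin}
\big[r^{a-\frac n2}f(r)H(\theta)\big]_a^2=\|H\|_{L^2(\Sp)}^2\int_\R\Theta_a\big(\ell+\tfrac n2-1+i\tau\big)\,d\varsigma_f(\tau).
\end{equation}
Here $d\varsigma_f:=\frac1{2\pi}\big|\int_0^\infty f(r)r^{i\tau-1}dr\big|^2d\tau$ does not depend on $a$ or $\ell$.

\begin{lemma}\label{lem.gamma}
Let $\zeta=\nu+i\tau$ with $\nu\ge0$. Then
\begin{gather}
\Theta_s(\zeta+1)=|\zeta+s|^2\,\Theta_{s-1}(\zeta),\qquad
\Theta_s(\zeta)=|\zeta+\sigma|^2\,\Theta_{s-1}(\zeta+1),\label{rec}\\
\Theta_s(\zeta)\le\big(|\zeta|^2+s\sigma\big)\,\Theta_{s-1}(\zeta),\label{key}\\
\Theta_{s-1}(\zeta)\le\frac{(\nu+1)^2+s\sigma}{(\nu+s)^2}\,\Theta_{s-1}(\zeta+1).\label{ratio}
\end{gather}
Moreover, $\Theta_{s-1}(\zeta+1)\le\Theta_{s-1}(\zeta)$ if $\nu\ge1$.
\end{lemma}

\begin{proof}
The identities~\eqref{rec} follow from $\Gamma(z+1)=z\Gamma(z)$. Let $g(\zeta)$ be the left-hand side of~\eqref{key} divided by the right-hand side. By~\eqref{rec},
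\begin{align*}
g(\zeta)\,g(\zeta+1)&=\frac{|\zeta(\zeta+1)+s\sigma|^2}{(|\zeta|^2+s\sigma)(|\zeta+1|^2+s\sigma)}\\
&=1-\frac{s\sigma\,(1+4\tau^2)}{(|\zeta|^2+s\sigma)(|\zeta+1|^2+s\sigma)} .
\end{align*}
This expression increases with $\nu$. Comparing its values at $\zeta$ and $\zeta+1$ we get $g(\zeta)\le g(\zeta+2)$. Since $g(\zeta+2k)\to1$ as $k\to\infty$ by Stirling's formula, \eqref{key} follows.

By~\eqref{rec} and~\eqref{key},
$$\frac{|\zeta+\sigma|^2}{|\zeta|^2+s\sigma}\le\frac{\Theta_{s-1}(\zeta)}{\Theta_{s-1}(\zeta+1)}\le\frac{|\zeta+1|^2+s\sigma}{|\zeta+s|^2}.$$
The right-hand side is largest at $\tau=0$, and the left-hand side exceeds $1$ if $\nu\ge1$.
\end{proof}

The next lemma compares the Riesz energy of an arbitrary function with that of a gradient in the ball. We set
$$\kappa_n(s):=\frac{n^2+4s\sigma}{(n-2\sigma)^2}.$$

\begin{lemma}\label{lem.riesz}
Let $w\in L^2(\R^n)$ with $|\{w\ne0\}|\le|B_R|$. Then
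\begin{equation}\label{riesz1}
[w]_{s-1}^2\le\mathcal R_s(B_R)\,\|w\|^2 .
\end{equation}
Furthermore, there is $v\in H^1_0(B_R)$ such that
\begin{equation}\label{riesz2}
\|\nabla v\|=\|w\|\qquad\text{and}\qquad[w]_{s-1}^2\le\kappa_n(s)\,[v]_s^2\quad\text{for all }s\in(0,1).
\end{equation}
\end{lemma}

\begin{proof}
The form $[\cdot]_{s-1}^2$ has kernel $c\,|x-y|^{2\sigma-n}$ with $c>0$. Let $f$ be the Schwarz symmetrization of $|w|$. The Riesz rearrangement inequality~\cite[Theorem 3.7]{LL} gives $[w]_{s-1}\le[f]_{s-1}$, and~\eqref{riesz1} follows.

Let $v(x):=\int_{|x|}^\infty f(r)\,dr$. Then $v\in H^1_0(B_R)$ and $\nabla v=-f\theta$, so that $\|\nabla v\|=\|w\|$ and $[v]_s^2=\sum_j[f\theta_j]_{s-1}^2$. We apply~\eqref{mellin} with $\ell=0$ and $\ell=1$, and~\eqref{ratio} with $\nu=\frac n2-1$. This gives
$$[f]^2_{s-1}\le\kappa_n(s)\sum_j[f\theta_j]_{s-1}^2$$
for profiles in $C_c^\infty(0,R)$, and for our $f$ by density and~\eqref{riesz1}.
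\end{proof}

In dimensions two and three we use instead cylindrical coordinates
$$x=(\varrho\cos\phi,\varrho\sin\phi,z),\qquad z\in\R^{n-2}.$$
Given $u=u(\varrho,\phi,z)$ and an angle $\psi$, let $u^\psi(x):=u(\varrho,\psi,z)$. This is an axially symmetric function on $\R^n$. We set
$$\mathcal N_s(u):=\frac1{2\pi}\int_0^{2\pi}[u^\psi]_s^2\,d\psi .$$

\begin{lemma}\label{lem.cyl}
Let $u\in H^1(\R^n)$ and $w:=\varrho^{-1}\partial_\phi u$. Then
$$0\le[u]_s^2-\mathcal N_s(u)\le\tfrac98\,[w]_{s-1}^2 .$$
\end{lemma}

\begin{proof}
Write $u=\sum_{\ell\in\mathbb Z}u_\ell(\varrho,z)e^{i\ell\phi}$. The three quadratic forms split over $\ell$, and $\mathcal N_s(u)=\sum_\ell[u_\ell]_s^2$. On the $\ell$-th mode, $-\Delta$ acts as its axially symmetric part plus $\ell^2/\varrho^2$. The first inequality follows, because $t\mapsto t^s$ is operator monotone.

For the second one, note that $w=\operatorname{div}(uZ)$, where $Z:=\varrho^{-1}\partial_\phi$ is a divergence-free field with $|Z|\le1$. Hence
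\begin{equation}\label{cont}
[w]_{s-1}^2\le[w]_{-1}^2+[w]_0^2\le\|u\|^2+\|\nabla u\|^2 .
\end{equation}
All the forms are thus continuous on $H^1(\R^n)$. The axis has zero capacity, so we may assume that $u=\varrho^{s-1}f(\varrho,z)e^{i\ell\phi}$ with $f\in C_c^\infty((0,\infty)\times\R^{n-2})$ and, by symmetry, $\ell\ge1$. In Appendix~\ref{app.cyl} we show that there is a nonnegative measure $\varsigma$, depending only on $f$, such that
\begin{equation}\label{KL}
\big[\varrho^{a-1}fe^{i\ell\phi}\big]_a^2=\int_\R\Theta_a(\ell+i\tau)\,d\varsigma(\tau)\qquad\text{for all }|a|<1,\ \ell\ge0 .
\end{equation}
By Lemma~\ref{lem.gamma},
$$\Theta_s(i\tau)=(\sigma^2+\tau^2)\,\Theta_{s-1}(1+i\tau)\ge(\sigma^2+\tau^2)\,\Theta_{s-1}(\ell+i\tau).$$
Together with~\eqref{key} and $s\sigma-\sigma^2\le\frac18$, this yields
$$\Theta_s(\ell+i\tau)-\Theta_s(i\tau)\le\tfrac98\,\ell^2\,\Theta_{s-1}(\ell+i\tau).$$
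We conclude by~\eqref{KL} with $a=s$ and $a=s-1$.
\end{proof}

\section{Existence and symmetry of minimizers}\label{sec.sym}

We now replace the optimization over sets by an optimization over functions.

\begin{definition}
For $m>0$ we let $\XX_m$ be the set of real functions $u\in H^1(\R^n)$ with $|\{u\ne0\}|\le m$, and
$$\lambda_*:=\inf\big\{\DD(u):\ u\in\XX_m,\ \|u\|=1\big\},\qquad Q(u):=\DD(u)-\lambda_*\|u\|^2 .$$
A \emph{minimizer} is a function $u\in\XX_m\setminus\{0\}$ with $Q(u)=0$.
\end{definition}

By~\eqref{garding}, $\lambda_*$ is finite. Clearly $Q\ge0$ on $\XX_m$, and $\lambda_\LL(\Omega)\ge\lambda_*$ whenever $|\Omega|=m$.

\begin{lemma}\label{lem.exist}
For every $m>0$ there exists a minimizer.
\end{lemma}

\begin{proof}
Let $u_k\in\XX_m$ with $\|u_k\|=1$ and $Q(u_k)\to0$. The sequence is bounded in $H^1$ by~\eqref{garding}. By H\"older's inequality on the supports, it stays away from zero in every $L^r$ with $r>2$. By Lions' lemma~\cite[Lemma I.1]{LIONS}, after translations a subsequence converges weakly in $H^1$ and a.e.\ to some $u\ne0$. By Fatou's lemma, $u\in\XX_m$.

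Take smooth functions $\chi,\eta$ with $\chi^2+\eta^2=1$, where $\chi$ has compact support and equals $1$ near the origin. Let $\chi_R:=\chi(\cdot/R)$ and $\eta_R:=\eta(\cdot/R)$. By~\eqref{gagliardo}, the quantity $[\chi_Rv]_s^2+[\eta_Rv]_s^2-[v]_s^2$ equals
$$\frac{c_{n,s}}2\iint\frac{|\chi_R(x)-\chi_R(y)|^2+|\eta_R(x)-\eta_R(y)|^2}{|x-y|^{n+2s}}\,v(x)v(y)\,dx\,dy ,$$
which is $O(R^{-2s})\|v\|^2$. The corresponding error for the gradient is $O(R^{-2})\|v\|^2$. Since $Q(\eta_Ru_k)\ge0$, we get $Q(\chi_Ru_k)\le Q(u_k)+\varepsilon_R$, with $\varepsilon_R\to0$ as $R\to\infty$.

For fixed $R$, we have $\chi_Ru_k\to\chi_Ru$ strongly in $L^2$ and weakly in $H^1$. By~\eqref{holder}, it follows that $Q(\chi_Ru)\le\varepsilon_R$. Letting $R\to\infty$ we obtain $Q(u)\le0$.
\end{proof}

If $0<|E|<\infty$, the function $y\mapsto\int_E(|x-y|-|x|)\,dx$ is of class $C^1$, strictly convex and coercive. We call its minimum point the \emph{center} of $E$. If the center is the origin, then
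\begin{equation}\label{center}
\int_E\frac x{|x|}\,dx=0 .
\end{equation}

\begin{lemma}\label{lem.LS}
Let $n\ge4$ and let $u$ be a minimizer such that $E:=\{u\ne0\}$ has center $0$. Let $w_{ij}:=|x|^{-1}(x_i\partial_ju-x_j\partial_iu)$. Then
$$\sum_{i<j}\|w_{ij}\|^2\le\sum_{i<j}\int\gamma_n(s)\,[w_{ij}]_{s-1}^2\,d\mu(s).$$
\end{lemma}

\begin{proof}
The argument has three steps.
\medskip

\textsc{Step I.} For $j=1,\dots,n$, let $\Psi^j_t$ be the flow of
$$X_j(x):=|x|\,e_j-\frac{x_j\,x}{|x|}.$$
The maps $\Psi_t^j$ and their $t$-derivatives are homogeneous of degree one and smooth away from the origin. Hence they are globally Lipschitz, uniformly for $|t|\le1$. Let $J^j_t$ be the Jacobian of $\Psi^j_{-t}$. Since $\operatorname{div}X_j=-(n-1)\theta_j$, at $t=0$ we have
\begin{equation}\label{jac}
\partial_tJ^j_t=(n-1)\theta_j,\qquad
\sum_j\partial_t^2J^j_t=\sum_j\big((n-1)^2\theta_j^2-(n-1)(1-\theta_j^2)\big)=0 .
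\end{equation}
For $v\in H^1(\R^n)$, a change of variables gives
$$[v\circ\Psi^j_t]_s^2=\frac{c_{n,s}}2\iint|v(x)-v(y)|^2\,\frac{J^j_t(x)\,J^j_t(y)}{|\Psi^j_{-t}(x)-\Psi^j_{-t}(y)|^{n+2s}}\,dx\,dy .$$
Each $t$-derivative of this kernel is $O(|x-y|^{-n-2s})$, uniformly in $s$ and $|t|\le1$. The same change of variables applies to $\|v\circ\Psi^j_t\|^2$ and $\|\nabla(v\circ\Psi^j_t)\|^2$. Thus, for $a\in[0,1]$, the map $t\mapsto[v\circ\Psi_t^j]_a^2$ is smooth, and
$$\mathcal S_a(v):=\frac12\sum_{j=1}^n\frac{d^2}{dt^2}\Big|_{t=0}[v\circ\Psi^j_t]_a^2$$
is a continuous quadratic form on $H^1(\R^n)$. By~\eqref{jac}, $\mathcal S_0=0$.
\medskip

\textsc{Step II.} We claim that
\begin{equation}\label{second}
\mathcal S_1(u)\ge\int\mathcal S_s(u)\,d\mu(s).
\end{equation}
Let $u_{j,t}:=u\circ\Psi_t^j$, and define $\beta_j(t)>0$ by
$$\beta_j(t)^n\,|E|=|\{u_{j,t}\ne0\}|=\int_EJ^j_t\,dx .$$
By~\eqref{center} and~\eqref{jac}, we have $\beta_j(0)=1$, $\beta_j'(0)=0$ and $\sum_j\beta_j''(0)=0$. The function $u_{j,t}(\beta_j(t)\,\cdot)$ belongs to $\XX_m$, so that
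$$G_j(t):=\beta_j^2\,[u_{j,t}]_1^2-\int\beta_j^{2s}\,[u_{j,t}]_s^2\,d\mu(s)-\lambda_*[u_{j,t}]_0^2\ge0=G_j(0).$$
Hence $\sum_jG_j''(0)\ge0$. The derivatives of the $\beta_j$ cancel in this sum, and we obtain~\eqref{second}.
\medskip

\textsc{Step III.} It remains to prove that, for every $u\in H^1(\R^n)$,
\begin{equation}\label{sumrule}
\begin{split}
\mathcal S_1(u)&=-(n-3)\sum_{i<j}\|w_{ij}\|^2,\\
\mathcal S_s(u)&\ge-s(n-1-2s)\sum_{i<j}[w_{ij}]_{s-1}^2 .
\end{split}
\end{equation}
The right-hand sides are continuous on $H^1(\R^n)$, as in~\eqref{cont}. By density, we may take $u$ to be a finite sum of spherical harmonics with coefficients in $C_c^\infty(0,\infty)$. Let $Y_j:=X_j\cdot\nabla$. In terms of the gradient and the Laplacian of $\Sp$, we have $Y_j=\nabla_\theta\theta_j\cdot\nabla_\theta$ and $\sum_jY_j^2=\Delta_\theta$. Hence
$$\mathcal S_a(u)=\sum_j[Y_ju]_a^2+\langle u,\Delta_\theta u\rangle_a .$$
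All the forms in~\eqref{sumrule} are $O(n)$-invariant. By Schur's lemma, they split along an orthonormal basis of spherical harmonics. So, for $a\in\{s,1\}$, it suffices to take $u=r^{a-n/2}f(r)H(\theta)$, with $H$ normalized and of degree $\ell\ge1$. Put $L:=\ell(\ell+n-2)$ and $\nu:=\ell+\frac n2-1$.

Write $\theta_jH=H_j^++H_j^-$, with $H_j^\pm$ of degree $\ell\pm1$. From
$$2Y_jH=\Delta_\theta(\theta_jH)+(n-1+L)\,\theta_jH$$
we get
$$Y_jH=-\ell\,H_j^++(\ell+n-2)\,H_j^- .$$
Let $P_\pm:=\sum_j\|H_j^\pm\|^2_{L^2(\Sp)}$. Then $P_++P_-=1$. Also $\sum_j\theta_jY_j=0$, which gives $\ell P_+=(\ell+n-2)P_-$. Hence $P_+=\frac{\ell+n-2}{2\nu}$ and $P_-=\frac\ell{2\nu}$. By~\eqref{mellin}, with $\zeta=\nu+i\tau$,
$$\mathcal S_a(u)=L\int_\R W_a(\zeta)\,d\varsigma_f,\qquad
\sum_{i<j}[w_{ij}]_{a-1}^2=L\int_\R\Theta_{a-1}(\zeta)\,d\varsigma_f ,$$
where
$$W_a(\zeta):=\frac{\ell}{2\nu}\,\Theta_a(\zeta+1)+\frac{\ell+n-2}{2\nu}\,\Theta_a(\zeta-1)-\Theta_a(\zeta).$$
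By~\eqref{rec} we have $\Theta_a(\zeta\pm1)=|\zeta\pm a|^2\Theta_{a-1}(\zeta)$, and this is also true for $a=1$. Therefore
$$W_a(\zeta)=\big(|\zeta|^2+a^2-(n-2)a\big)\,\Theta_{a-1}(\zeta)-\Theta_a(\zeta).$$
It follows that $W_1=-(n-3)$ and, by~\eqref{key}, that $W_s\ge-s(n-1-2s)\Theta_{s-1}$. This proves~\eqref{sumrule}, which together with~\eqref{second} gives the lemma.
\end{proof}

The factor $n-3$ makes this argument useless for $n\le3$. There we use a finite deformation.

\begin{lemma}\label{lem.fan}
Let $u$ be a minimizer. After a translation in the variables $(x_1,x_2)$, the function $w:=\varrho^{-1}\partial_\phi u$ satisfies
$$\|w\|^2\le\frac32\int[w]_{s-1}^2\,d\mu(s).$$
\end{lemma}

\begin{proof}
Every finite absolutely continuous measure on $\R^2$ is divided into four equal parts by two perpendicular lines. For a positive density this follows by turning a pair of perpendicular bisecting lines through a right angle~\cite[Chapter VI]{CR}, and the general case follows by approximation. We apply this to the projection of the Lebesgue measure of $E:=\{u\ne0\}$ on the plane $(x_1,x_2)$. After a rigid motion of this plane, each quadrant $\{k\pi/2<\phi<(k+1)\pi/2\}$ contains a quarter of $E$.

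For $k=0,1,2,3$ we define
$$v_k(\varrho,\phi,z):=u\Big(\varrho,\frac{k\pi+|\phi|}2,z\Big),\qquad\phi\in[-\pi,\pi].$$
On $\{x_2>0\}$ this is the composition of $u$ with a bi-Lipschitz map onto the $k$-th quadrant, and $v_k$ is even in $x_2$. Hence $v_k\in H^1(\R^n)$. Moreover $|\{v_k\ne0\}|=|E|$, so that $Q(v_k)\ge0$. Changing the angular variable, we find
\begin{gather*}
\frac14\sum_k\|v_k\|^2=\|u\|^2,\qquad\frac14\sum_k\mathcal N_s(v_k)=\mathcal N_s(u),\\
\frac14\sum_k\|\nabla v_k\|^2=\|\nabla u\|^2-\frac34\|w\|^2 .
\end{gather*}
Lemma~\ref{lem.cyl}, applied to each $v_k$ and to $u$, gives
$$\frac14\sum_k[v_k]_s^2\ge\mathcal N_s(u)\ge[u]_s^2-\frac98[w]_{s-1}^2 .$$
Since $Q(u)=0$, we conclude that
\[0\le\frac14\sum_kQ(v_k)\le-\frac34\|w\|^2+\frac98\int[w]_{s-1}^2\,d\mu(s).\qedhere\]
\end{proof}

\begin{theorem}\label{thm.sym}
Let $n\ge2$ and $m>0$. Assume that
\begin{equation}\label{H}
\int\gamma_n(s)\,[w]_{s-1}^2\,d\mu(s)<\|w\|^2
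\end{equation}
for every nonzero $w\in L^2(\R^n)$ with $|\{w\ne0\}|\le m$. Then every minimizer $u$ is radial about the center of $E:=\{u\ne0\}$.
\end{theorem}

\begin{proof}
We have $\nabla u=0$ a.e.\ outside $E$. If $n\ge4$, Lemma~\ref{lem.LS} and~\eqref{H} therefore give $w_{ij}=0$ for all $i,j$, and $u$ is radial.

If $n=2,3$, Lemma~\ref{lem.fan} and~\eqref{H} show that $u$ is invariant under the rotations about some axis orthogonal to the plane $(x_1,x_2)$ (a point, if $n=2$). The center of $E$ is unique, so it lies on this axis. The plane can be chosen arbitrarily, and hence $u$ is radial.
\end{proof}

\section{A radial rearrangement and proofs of Theorems~\ref{thm.main} and~\ref{thm.all}}\label{sec.proofs}

Let $f\in H^1(\R^n)$ be radial and vanish on $\{|x|^n<\delta\}$. We move it towards the origin, preserving volumes, by
$$T_\delta f(r):=f\big((r^n+\delta)^{1/n}\big).$$
Then
\begin{equation}\label{shift}
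\|T_\delta f\|=\|f\|,\qquad\|\nabla T_\delta f\|^2=\int_{\{|x|^n>\delta\}}\Big(1-\frac\delta{|x|^n}\Big)^{2-\frac2n}|\nabla f|^2\,dx .
\end{equation}
An interval of radii $I=(a,b)$ is moved to $I^\delta:=((a^n-\delta)^{1/n},(b^n-\delta)^{1/n})$. Given $K>0$, we say that $(a,b)$ is \emph{$K$-thin} if
$$\frac{\pi^2}{(b-a)^2}+\frac3{4b^2}\ge K^2 .$$
On thin intervals, the nonlocal energy lost under $T_\delta$ is controlled by the local energy lost.

\begin{lemma}\label{lem.flow}
Let $f\in H^1(\R^n)$ be radial and vanish outside finitely many disjoint intervals $I_k=(a_k,b_k)$. Let $0<\bar\delta\le\min_ka_k^n$, and suppose that all the $I_k^\delta$ are $K$-thin for $0\le\delta\le\bar\delta$. Then the function
$$\delta\mapsto[T_\delta f]_s^2-(2K^2)^{-\sigma}\,\|\nabla T_\delta f\|^2$$
is nondecreasing on $[0,\bar\delta]$.
\end{lemma}

\begin{proof}
By~\eqref{shift} and density, we may assume that $f\in C_c^\infty(\bigcup_kI_k)$. Fix $\delta$, and let $F:=T_\delta f$ and $D:=\int_0^\infty F'^2\,dr/r$. Since $\partial_\delta F=\frac1nr^{1-n}F'$,
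$$\frac d{d\delta}\|\nabla F\|^2=-2|B_1|(n-1)D,\qquad\frac d{d\delta}[F]_s^2=2|B_1|\int_0^\infty F'\,(-\Delta)^sF\,dr .$$
We must therefore prove that
\begin{equation}\label{flowgoal}
-\int_0^\infty F'\,(-\Delta)^sF\,dr\le(n-1)\,(2K^2)^{-\sigma}D .
\end{equation}
Writing $F=\sqrt r\,G$ and using thinness, we first note that
\begin{equation}\label{poinc}
D=\int_0^\infty\Big(G'^2+\frac{3G^2}{4r^2}\Big)dr\ge K^2\int_0^\infty F^2\,\frac{dr}r .
\end{equation}

For $t>0$ let $W:=t(t-\Delta)^{-1}F$, which is a radial Schwartz function. We have
$$(-\Delta)^sF=\frac{\sin\pi s}\pi\int_0^\infty t^{s-1}(F-W)\,dt .$$
Let $g:=F'/r$ and $y:=W'/r$. We denote by $(\cdot,\cdot)_*$ and $|\cdot|_*$ the scalar product and the norm of $L^2(r\,dr)$, so that $D=|g|_*^2$. From $F=W-t^{-1}\Delta W$ and $F(0)=0$ we get $tW(0)=ny(0)$ and
\begin{equation}\label{Et}
\begin{split}
\mathcal E(t)&:=-\int_0^\infty F'(F-W)\,dr=-\int_0^\infty W'F\,dr\\
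&\phantom{:}=\frac{n^2}{2t^2}\,y(0)^2+\frac{n-1}t\,|y|_*^2 .
\end{split}
\end{equation}
Differentiating the equation of $W$ gives $t(y-g)=y''+\frac{n+1}ry'$. We multiply by $ry$ and integrate, obtaining $t(g-y,y)_*=|y'|_*^2+\frac n2y(0)^2$. Hence
$$D=|y|_*^2+\frac nt\,y(0)^2+Z,\qquad\text{where }Z:=|g-y|_*^2+\frac2t\,|y'|_*^2 .$$
Since $n/2\le n-1$, this and~\eqref{Et} give $t\,\mathcal E(t)\le(n-1)(D-Z)$. On the other hand, by~\eqref{poinc},
$$D=(g,g-y)_*-\int_0^\infty Fy'\,dr\le\sqrt D\,\Big(|g-y|_*+\frac{|y'|_*}K\Big),$$
so that $D\le\big(1+\frac t{2K^2}\big)Z$ by the Cauchy-Schwarz inequality. Consequently,
$$\mathcal E(t)\le\frac{(n-1)D}{t+2K^2}.$$
Integrating against $\frac{\sin\pi s}\pi\,t^{s-1}dt$ we obtain~\eqref{flowgoal}.
\end{proof}

Let $j_\nu$ be the first positive zero of the Bessel function $J_\nu$, and put
$$p:=j_{\frac n2-1},\qquad q:=j_{\frac n2}.$$
The classical Faber-Krahn inequality states that
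\begin{equation}\label{classical}
\|\nabla f\|\ge\frac pR\,\|f\|\qquad\text{for all }f\in\XX_{|B_R|}.
\end{equation}
The map $\nu\mapsto j_\nu$ is increasing and concave~\cite{ELBERT}, and $j_0\approx2.405$, $j_1\approx3.832$, $j_{3/2}\approx4.493$, $j_2\approx5.136$. Hence
\begin{equation}\label{bessel}
0<q-p<\tfrac32,\qquad\text{and}\qquad5<q<\tfrac52+\tfrac34n<\sqrt2\,n\quad\text{if }n\ge4 .
\end{equation}
The rearrangement result below does not involve $\mu$.

\begin{proposition}\label{prop.radial}
Let $m=|B_1|$ and let $u\in\XX_m\setminus\{0\}$ be radial, with $\|\nabla u\|\le q\|u\|$. Suppose that $E:=\{u\ne0\}$ does not coincide a.e.\ with $B_1$. Then there is $v\in H^1_0(B_1)$ such that
$$\|v\|\ge\|u\|,\qquad d:=\|\nabla u\|^2-\|\nabla v\|^2\ge0,$$
and
\begin{equation}\label{radialgoal}
[v]_s^2>[u]_s^2-q^{-2\sigma}d\qquad\text{for all }s\in(0,1).
\end{equation}
\end{proposition}

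\begin{proof}
The profile of $u$ is continuous on $(0,\infty)$. The set where it does not vanish is a disjoint union of at most countably many bounded intervals $I_k=(a_k,b_k)$. Let $u_k:=u\mathbf 1_{I_k}$, so that $u=\sum_ku_k$ in $H^1(\R^n)$. The volume of the gaps,
$$h(r):=\frac{|B_r\setminus E|}m,$$
is nondecreasing and has a constant value $h_k$ on $I_k$.
\medskip

\textsc{Step I.} We close the outer gaps. If $n\le3$, we set
$$\bar h:=0,\qquad K^2:=\pi^2+\tfrac38 .$$
If $n\ge4$, let $\vartheta:=1-4/q$. By~\eqref{bessel},
\begin{equation}\label{ptheta}
\frac p\vartheta=p+\frac{4p}{q-4}\ge p+4>q ,
\end{equation}
so that $|E|>\vartheta^nm$ by~\eqref{classical}. We choose $\bar r$ with $|E\cap B_{\bar r}|=\vartheta^nm$ and set
$$\bar h:=h(\bar r),\qquad K:=\frac{\pi q}4 .$$
In both cases $2K^2>q^2$. We define
$$\delta_k:=(h_k-\bar h)_+,\qquad v_k:=T_{\delta_k}u_k,\qquad\beta:=(1+\bar h)^{1/n}.$$
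This moves a radius $r\in I_k$ to the radius whose $n$-th power is
$$\frac{|E\cap B_r|}m+\min\{h(r),\bar h\}.$$
Hence the intervals $I_k^{\delta_k}$ are disjoint, lie in $(0,\beta)$, and are ordered like the $I_k$.

We check that $(a,b):=I_k^\delta$ is $K$-thin whenever $\delta_k>0$ and $0\le\delta\le\delta_k$. If $n\le3$, then $b^n-a^n\le1$, so that $b-a\le\min\{1,b^{1-n}\}$. Thinness follows by distinguishing $b\le\sqrt2$ and $b>\sqrt2$. If $n\ge4$, then $a_k\ge\bar r$, and therefore $a\ge\vartheta$ and $b^n-a^n\le1-\vartheta^n$. This gives $b-a\le1-\vartheta=\pi/K$.
\medskip

\textsc{Step II.} We make the profile monotone. For a radial $f\in H^1(\R^n)$ with bounded support, let $\widetilde f(r):=\int_r^\infty|f'|$. We set
$$V:=\sum_k\widetilde v_k\in H^1_0(B_\beta),\qquad d:=\|\nabla u\|^2-\|\nabla V\|^2 .$$
The gradients of the $\widetilde v_k$ live on disjoint sets, so $d=\sum_k(\|\nabla u_k\|^2-\|\nabla v_k\|^2)$. By~\eqref{shift}, $d\ge0$, and $d=0$ only if all the $\delta_k$ vanish.

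For radial $f,g\in H^1(\R^n)$ with bounded support and $a\in[0,1)$ we have
\begin{equation}\label{kernel}
\langle f,g\rangle_a=\int_0^\infty\!\!\int_0^\infty f'(r)\,g'(\rho)\,M_a(r,\rho)\,dr\,d\rho ,
\end{equation}
where $M_a$ is symmetric and, for $r<\rho$,
$$M_0(r,\rho):=|B_r|,\qquad M_s(r,\rho):=c_{n,s}\int_{B_r}\int_{\R^n\setminus B_\rho}\frac{dy\,dx}{|x-y|^{n+2s}} .$$
This follows from~\eqref{gagliardo} by writing increments as integrals of derivatives. The integral converges absolutely, by Tonelli's theorem applied to $\widetilde f$ and $\widetilde g$.

Fix finitely many intervals and number them $1,\dots,N$ from the inside out. Then $0=:\delta_0\le\delta_1\le\dots\le\delta_N$. For $l>k$ and $\delta_k\le\delta\le\delta_l$, the interval $I_l^\delta$ lies to the right of $I_k^{\delta_k}$. Since $M_s(r,\cdot)$ is positive and decreasing on $(r,\infty)$,
\begin{align*}
\langle v_k,T_{\delta_k}u_l\rangle_s
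&\le\iint|v_k'(r)|\,|u_l'(\rho)|\,M_s\big(r,(\rho^n-\delta_k)^{1/n}\big)\,dr\,d\rho\\
&\le\iint|v_k'(r)|\,|u_l'(\rho)|\,M_s\big(r,(\rho^n-\delta_l)^{1/n}\big)\,dr\,d\rho
=\langle\widetilde v_k,\widetilde v_l\rangle_s .
\end{align*}
With $U_k:=u_k+\dots+u_N$ and $U_{N+1}:=0$, this gives
$$[T_{\delta_k}U_k]_s^2\le[v_k]_s^2+[T_{\delta_k}U_{k+1}]_s^2+2\sum_{l>k}\langle\widetilde v_k,\widetilde v_l\rangle_s .$$
Moreover, by Step I and Lemma~\ref{lem.flow},
$$[T_{\delta_{k-1}}U_k]_s^2\le[T_{\delta_k}U_k]_s^2+(2K^2)^{-\sigma}\sum_{l\ge k}\big(\|\nabla T_{\delta_{k-1}}u_l\|^2-\|\nabla T_{\delta_k}u_l\|^2\big).$$
We add these inequalities for $k=1,\dots,N$. The gradient terms telescope, and their sum is at most $d$. As all the products $\langle\widetilde v_k,\widetilde v_l\rangle_s$ are nonnegative, we get
$$[U_1]_s^2\le[V]_s^2-\sum_{k=1}^N\big([\widetilde v_k]_s^2-[v_k]_s^2\big)+(2K^2)^{-\sigma}d .$$
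By~\eqref{kernel},
\begin{equation}\label{flip}
e_{k,a}:=[\widetilde v_k]_a^2-[v_k]_a^2=4\iint(v_k')_+(r)\,(v_k')_-(\rho)\,M_a(r,\rho)\,dr\,d\rho\ge0 .
\end{equation}
Exhausting all the intervals, we arrive at the first of the inequalities
\begin{equation}\label{both}
[V]_s^2\ge[u]_s^2+\sum_ke_{k,s}-(2K^2)^{-\sigma}d,\qquad
\|V\|^2\ge\|u\|^2+\sum_ke_{k,0}.
\end{equation}
The second one holds because $\widetilde v_k\ge0$ and $\|v_k\|=\|u_k\|$.
\medskip

\textsc{Step III.} We show that the gains $e_{k,a}$ pay for the filling of the inner gaps. Precisely, if $\bar h>0$, then
\begin{equation}\label{pay}
\sum_ke_{k,0}\ge(\beta^2-1)\|u\|^2,\qquad\sum_ke_{k,s}>(\beta^{2\sigma}-1)[u]_s^2 .
\end{equation}
Note that $n\ge4$ in this case. Let $u_{\rm in}$ be the sum of the $u_k$ with $h_k<\bar h$. It vanishes outside $E\cap B_{\bar r}$, so~\eqref{classical} gives
$$\frac{p^2}{\vartheta^2}\,\|u_{\rm in}\|^2+p^2\big(\|u\|^2-\|u_{\rm in}\|^2\big)\le\|\nabla u\|^2\le q^2\|u\|^2 .$$
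By~\eqref{bessel} and~\eqref{ptheta},
$$\frac{\|u_{\rm in}\|^2}{\|u\|^2}\le\frac{q^2-p^2}{(p/\vartheta)^2-p^2}\le\frac{q-p}{p/\vartheta-p}\le\frac38 .$$
Consequently,
\begin{equation}\label{mass}
m\sum_{h_k\ge\bar h}\|u_k\|_{L^\infty}^2\ge\frac58\,\|u\|^2 .
\end{equation}

If $h_k\ge\bar h$, then $I_k^{\delta_k}\subset(\bar h^{1/n},\beta)$ and $v_k$ vanishes at both endpoints. Hence $\int(v_k')_\pm\,dr\ge\|u_k\|_{L^\infty}$. For $r,\rho$ in this interval,
$$M_0(r,\rho)\ge\bar hm,\qquad M_s(r,\rho)\ge\bar hm\,A_s\,\beta^{-2s},\qquad A_s:=\frac{4^s\,\Gamma(\frac n2+s)}{\Gamma(\frac n2)\,\Gamma(\sigma)} .$$
Here we used that $c_{n,s}\int_{\R^n\setminus B_\beta}|x-y|^{-n-2s}dy$ is smallest at $x=0$, where it equals $A_s\beta^{-2s}$. From~\eqref{flip} and~\eqref{mass} we get
$$\sum_ke_{k,0}\ge\frac52\,\bar h\,\|u\|^2,\qquad\sum_ke_{k,s}\ge\frac52\,\bar h\,A_s\,\beta^{-2s}\|u\|^2 .$$
Since $\bar h=\beta^n-1$, the first inequality in~\eqref{pay} follows. For the second one, we observe that
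$$\bar h=2\beta^{n/2}\sinh\Big(\frac n2\log\beta\Big)\ge n\beta^2\log\beta\ge\frac n{2\sigma}\,\beta^{2s}(\beta^{2\sigma}-1).$$
Wendel's inequality~\cite{WENDEL} states that $\Gamma(x+s)\ge x^s(1+s/x)^{-\sigma}\Gamma(x)$ for $x>0$. For $x=n/2\ge2$ we have $(1+s/x)^\sigma\le1+s\sigma/x\le9/8$. Also $\sigma\Gamma(\sigma)\le1$. Thus $A_s\ge\frac89\sigma(2n)^s$, and
$$\sum_ke_{k,s}\ge\frac{10}9\,n\,(2n)^s\,(\beta^{2\sigma}-1)\,\|u\|^2 .$$
By~\eqref{holder} and~\eqref{bessel}, $[u]_s^2\le q^{2s}\|u\|^2\le n(2n)^s\|u\|^2$. This proves~\eqref{pay}.
\medskip

\textsc{Step IV.} Suppose that $\bar h>0$ or $d>0$, and let $v:=\beta^{\frac n2-1}V(\beta\,\cdot)\in H^1_0(B_1)$. Then
$$\|\nabla v\|=\|\nabla V\|,\qquad\|v\|^2=\beta^{-2}\|V\|^2,\qquad[v]_s^2=\beta^{-2\sigma}[V]_s^2 .$$
The conclusions follow from~\eqref{both} and~\eqref{pay}. The inequality~\eqref{radialgoal} is strict by~\eqref{pay} if $\bar h>0$, and because $2K^2>q^2$ if $d>0$.

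If $\bar h=d=0$, then all the $h_k$ vanish. Hence $E=B_\rho$ a.e., with $\rho<1$ by assumption. In this case $v:=\rho^{\frac n2-1}u(\rho\,\cdot)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.main} and~\ref{thm.all}]
A dilation by a factor $R$ replaces $d\mu$ by $R^{2\sigma}d\mu$ and preserves hypotheses and conclusions. So we may take $B=B_1$. Let $m:=|B_1|$ and $\lambda:=\lambda_\LL(B_1)\ge0$.
\medskip

\textsc{Step I.} We verify~\eqref{H}. In the setting of Theorem~\ref{thm.all}, it follows from~\eqref{range} and~\eqref{riesz1}. Let then $n\ge8$. We have
\begin{equation}\label{product}
\gamma_n(s)\,\kappa_n(s)=(1-\sigma)\Big(1+\frac{2\sigma}{n-3}\Big)\frac{1+4s\sigma/n^2}{(1-2\sigma/n)^2}.
\end{equation}
This decreases with $n$, and hence
$$\gamma_n(s)\,\kappa_n(s)\le\frac{(1-\sigma)(1+\frac{2\sigma}5)(1+\frac\sigma{16})}{(1-\frac\sigma4)^2}\le\frac{(1-\sigma)(1+\frac\sigma2)}{1-\frac\sigma2}<1 .$$
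Given $w\ne0$ as in~\eqref{H}, take $v\in H^1_0(B_1)$ as in~\eqref{riesz2}. Since $\DD(v)\ge0$,
$$\int\gamma_n(s)\,[w]_{s-1}^2\,d\mu(s)<\int[v]_s^2\,d\mu(s)\le\|\nabla v\|^2=\|w\|^2 .$$

\textsc{Step II.} We show that every minimizer $u$ satisfies $\|\nabla u\|\le q\|u\|$. The function
$$\omega(t):=\int t^{s-1}\,d\mu(s)+\frac\lambda t$$
is strictly decreasing, as $\lambda\ge0$. Since $\DD(u)=\lambda_*\|u\|^2\le\lambda\|u\|^2$, it follows from~\eqref{holder} that $\omega(\|\nabla u\|^2/\|u\|^2)\ge1$. So it suffices to prove that $\omega(q^2)\le1$.

Let
$$\varphi(r):=r^{1-\frac n2}J_{\frac n2-1}(qr)-J_{\frac n2-1}(q)\qquad\text{in }B_1 .$$
Then $\varphi\in H^2_0(B_1)$, and each $\partial_j\varphi$ is a Dirichlet eigenfunction of $-\Delta$ with eigenvalue $q^2$. Hence $[\varphi]_2^2=q^2[\varphi]_1^2$. Jensen's inequality for the measure $|\xi|^2|\widehat\varphi|^2d\xi$ gives $[\varphi]_a^2\ge q^{2a-2}[\varphi]_1^2$ for $a\in[0,1)$. Therefore
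$$0\le\DD(\varphi)-\lambda\|\varphi\|^2\le\big(1-\omega(q^2)\big)\|\nabla\varphi\|^2 ,$$
as required. In particular, $\int q^{-2\sigma}d\mu(s)\le1$.
\medskip

\textsc{Step III.} Let $u$ be any minimizer. One exists by Lemma~\ref{lem.exist}. By Step I and Theorem~\ref{thm.sym}, $u$ is radial after a translation. Suppose that $\{u\ne0\}$ does not coincide a.e.\ with $B_1$. By Step II, Proposition~\ref{prop.radial} provides $v\in H^1_0(B_1)$ with
$$\DD(v)-\lambda\|v\|^2<\DD(u)-\lambda\|u\|^2-d\Big(1-\int q^{-2\sigma}d\mu(s)\Big)\le0 .$$
This contradicts the definition of $\lambda$. Hence $\{u\ne0\}=B_1$ a.e., so that $u\in H^1_0(B_1)$ and $\lambda_*=\lambda$. This proves~\eqref{FK}.

If equality holds in~\eqref{FK}, a first eigenfunction in $\Omega$ is a minimizer. Thus it is nonzero a.e.\ in a ball of measure $|\Omega|$, and $\Omega$ coincides a.e.\ with this ball.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.emb}]
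Take $\LL$ as in~\eqref{model} with $\alpha=1/\mathcal C_s(B)$. Then $\lambda_\LL(B)=0$, and Theorem~\ref{thm.main} gives $\lambda_\LL(\Omega)\ge0$. This means that $\mathcal C_s(\Omega)\le\mathcal C_s(B)$. Since $\mathcal C_s(\Omega)$ is attained, equality implies $\lambda_\LL(\Omega)=0$, and then $\Omega$ is a ball up to a null set.
\end{proof}

\begin{remark}\label{rem.range}
By~\eqref{riesz2}, $\mathcal R_s(B)\le\kappa_n(s)\,\mathcal C_s(B)$. For the operator~\eqref{model}, Theorem~\ref{thm.all} therefore applies if
$$\alpha\,\mathcal C_s(B)\le1\qquad\text{and}\qquad\alpha\,\mathcal C_s(B)<\frac1{\gamma_n(s)\,\kappa_n(s)} .$$
Let $n\ge4$. By~\eqref{product}, $\gamma_n\kappa_n$ tends to $0$ as $s\to0$ and to $1$ as $s\to1$. Moreover,
$$\gamma_n(s)\,\kappa_n(s)\le\gamma_4(s)\,\kappa_4(s)\le\frac{17\,s(3-2s)}{4(1+s)^2}<2\qquad\text{for all }s\in(0,1).$$
\end{remark}

\appendix

\section{Large volumes and proof of Theorem~\ref{thm.fail}}\label{app.fail}

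The symbol of $\LL$ is $P(|\xi|^2)$, where $P(t):=t-\int t^s\,d\mu(s)$. We have $P''>0$, $P'(0^+)=-\infty$, and $P(t)/t\to1$ as $t\to\infty$. So $P$ has a unique minimum point $k^2>0$. Setting $P_0:=P(k^2)$, we get
\begin{equation}\label{symbol}
c\,\frac{(t-k^2)^2}{1+t}\le P(t)-P_0\le C\,(t-k^2)^2\qquad\text{for all }t\ge0 .
\end{equation}
Here and below, $c,C>0$ depend only on $n$ and $\mu$.
\medskip

\noindent{\bf The box.} Let $L\ge1$ and $\Omega:=(0,L^2)\times(0,L)^{n-1}$. Fix a nonzero $\chi\in C_c^\infty((0,1)^n)$ and let
$$u(x):=e^{ikx_1}\chi(x_1/L^2,x_2/L,\dots,x_n/L).$$
Then $\|(\Delta+k^2)u\|\le CL^{-2}\|u\|$. Complex test functions are allowed, since $\DD$ splits over real and imaginary parts. By~\eqref{symbol},
\begin{equation}\label{box}
\lambda_\LL(\Omega)-P_0\le CL^{-4}=C\,|\Omega|^{-\frac4{n+1}} .
\end{equation}

\noindent{\bf The ball.} Let $R\ge1$ and $u\in H^1_0(B_R)$. Fix a real radial $\eta\in C_c^\infty(B_1)$ such that the symbol of the convolution with $\eta$ equals $1$ on $\{|\xi|=k\}$. Let $v:=\eta*u$ and $f:=-\Delta v-k^2v$. By~\eqref{symbol} and Plancherel's theorem,
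$$\|u-v\|^2+\|f\|^2\le C\big(\DD(u)-P_0\|u\|^2\big).$$
The function $v$ is smooth and supported in $B_{2R}$. An integration by parts and Poincar\'e's inequality give
$$\|\nabla v\|^2=\int f\,\Big(x\cdot\nabla v+\frac n2\,v\Big)dx\le CR\,\|f\|\,\|\nabla v\| .$$
Since $k^2\|v\|^2=\|\nabla v\|^2-\int fv$, we deduce that $\|v\|\le CR\|f\|$. Hence $\|u\|^2\le CR^2(\DD(u)-P_0\|u\|^2)$, that is,
\begin{equation}\label{ball}
\lambda_\LL(B_R)-P_0\ge c\,|B_R|^{-\frac2n}.
\end{equation}
As $\frac4{n+1}>\frac2n$ for $n\ge2$, Theorem~\ref{thm.fail} follows from~\eqref{box} and~\eqref{ball}.\qed

\section{Proof of formula~\eqref{KL}}\label{app.cyl}

For $n=2$, formula~\eqref{KL} is~\eqref{mellin}. For $n\ge3$ it expresses the conformal equivalence between $\R^n\setminus\R^{n-2}$ and $\mathbb S^1\times\mathbb H^{n-1}$, compare~\cite{ACDFGW}. We give a direct proof.

Take the Fourier transform in $z$, and let $k>0$ be the modulus of the dual variable. Let $f\in C_c^\infty(0,\infty)$ and $F:=\varrho^{a-1}f(\varrho)e^{i\ell\phi}$. It suffices to prove that
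\begin{equation}\label{KL2}
\int_{\R^2}\overline F\,(k^2-\Delta)^aF\,dx=\frac4\pi\int_0^\infty\Theta_a(\ell+i\tau)\,|\mathcal Kf(\tau)|^2\,\tau\sinh(\pi\tau)\,d\tau .
\end{equation}
Here $\mathcal Kf(\tau):=\int_0^\infty f(\varrho)K_{i\tau}(k\varrho)\,d\varrho/\varrho$ is the Kontorovich-Lebedev transform. It is an isometry from $L^2(d\varrho/\varrho)$ to $L^2(2\pi^{-2}\tau\sinh(\pi\tau)\,d\tau)$, see~\cite{YAK}.

For $|a|<1$, the function $E_a:=\varrho^{a-1}K_{i\tau}(k\varrho)e^{i\ell\phi}$ is integrable on $\R^2$. Let $b:=\frac12(\ell+1+a+i\tau)$. Up to an angular factor independent of $a$, the Fourier transform of $E_a$ is
$$\int_0^\infty\varrho^aK_{i\tau}(k\varrho)\,J_\ell(|\xi|\varrho)\,d\varrho
=\frac{2^{a-1}|\xi|^\ell\,|\Gamma(b)|^2}{\ell!\;k^{\ell+1+a}}\;{}_2F_1\Big(b,\bar b;\ell+1;-\frac{|\xi|^2}{k^2}\Big),$$
by~\cite[10.43.26]{DLMF}. Euler's transformation reads
$${}_2F_1(b,\bar b;\ell+1;t)=(1-t)^{-a}\,{}_2F_1(\ell+1-b,\ell+1-\bar b;\ell+1;t).$$
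It follows that
$$(k^2-\Delta)^aE_a=\Theta_a(\ell+i\tau)\,E_{-a}$$
in the sense of tempered distributions.

The function $(k^2-\Delta)^aF$ is in the Schwartz class. So it can be written as $\varrho^{-a-1}g(\varrho)e^{i\ell\phi}$ with $g\in L^2(d\varrho/\varrho)$. Pairing the last identity with $F$ gives $\mathcal Kg=\Theta_a(\ell+i\tau)\,\mathcal Kf$. The left-hand side of~\eqref{KL2} equals $2\pi\int_0^\infty\bar fg\,d\varrho/\varrho$, and~\eqref{KL2} follows from the isometry.\qed

\end{document}
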